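# Large gaps of the confluent hypergeometric process: a short proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Zhang and Zhao found the asymptotics of the confluent hypergeometric kernel determinant on $n+1$ large intervals, with error $O(1/s)$, by Deift–Zhou steepest descent. We give a short scalar proof. Cauchy's formula writes the logarithmic derivative of the determinant as explicit terms plus one matrix element of $(1+T)^{-1}$. The operator $T$ is explicit and lies within $O(1/s)$ of a nonnegative operator, so Laplace's method finishes the proof. We also show that the coefficient of $\log s$ is $\beta^2-\alpha^2-(n+1)/4$ for every configuration covered by the theorem.

## 1. Introduction

### 1.1 Notation and statement

We write $f^*(z)=\overline{f(\bar z)}$, and $f_\pm$ for boundary values from the half-planes $\mathbb C_\pm$. Powers are principal. Fix $\alpha>-1/2$ and $\beta\in i\mathbb R$, and put
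$$W(z)=(-iz)^{\alpha+\beta},\qquad w=WW^*,$$
$$f_0(z)=(2s)^{\alpha-\beta}\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+2\alpha)}\,e^{-isz}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;2isz).$$
The function $W$ is holomorphic and zero-free in $\mathbb C_+$. The function $w$ is holomorphic off $i\mathbb R$, and $w(x)=|x|^{2\alpha}e^{-i\pi\beta\operatorname{sgn}x}>0$ for real $x\neq0$. Let
$$K_s(x,y)=\sqrt{w(x)w(y)}\;\frac{f_0(x)f_0^*(y)-f_0^*(x)f_0(y)}{2\pi i\,(x-y)} .$$
Then $K_1$ is the confluent hypergeometric kernel, and $K_s(x,y)=sK_1(sx,sy)$.

Let $\Sigma=\bigcup_{j=0}^n(a_j,b_j)$, where $a_0<b_0<\dots<a_n<b_n$ and $0\in\Sigma$. Put $E=\mathbb R\setminus\Sigma$. The letter $p$ always denotes an endpoint of $\Sigma$. We study
$$F(s)=\det(1-K_1)_{L^2(s\Sigma)}=\det(1-K_s)_{L^2(\Sigma)} .$$

The answer involves the following objects. Let $R(z)=\prod_j(z-a_j)(z-b_j)$, with $\sqrt R\sim z^{n+1}$ holomorphic off $\overline\Sigma$.

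**The theta function.** Let $\omega=(\omega_1,\dots,\omega_n)$, where $\omega_j=r_j(z)\,dz/\sqrt R$. The polynomials $r_j$ have degree less than $n$ and are fixed by $2\int_{a_k}^{b_k}\omega_+=\mathbf e_k$ for $1\le k\le n$. Put
$$\mathcal A(z)=\int_{a_0}^z\omega \pmod{\mathbb Z^n},\qquad \tau_j=-2\sum_{k<j}\int_{b_k}^{a_{k+1}}\omega .$$
The period matrix $\tau=(\tau_1,\dots,\tau_n)$ is symmetric and purely imaginary, with $\operatorname{Im}\tau>0$. Let
$$\theta(v)=\sum_{m\in\mathbb Z^n}e^{2\pi i\,m\cdot v+\pi i\,m\cdot\tau m}.$$
By Poisson summation, $\theta>0$ on $\mathbb R^n$. For $n=0$, set $\theta=1$.

**The function $g$.** Let $P$ be the monic polynomial of degree $n+1$ with $\int_{a_j}^{b_j}P\,dx/\sqrt R_+=0$ for all $j$. Then $g(z)=\int_{a_0}^zP\,dz/\sqrt R$ is holomorphic off $\overline\Sigma$ and real on $E$. Real constants $\Omega_j,\ell,\gamma_0$, with $\Omega_0=0$, are defined by
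$$g_++g_-=\Omega_j\ \text{ on }(a_j,b_j),\qquad g(z)=z+\ell-\gamma_0/z+O(z^{-2}).$$

**The Szegő function.** Put
$$S(z)=\frac{\sqrt{R(z)}}{2\pi i}\sum_{j=0}^n\int_{a_j}^{b_j}\frac{\zeta_j-2\beta\log|x|+i\pi\alpha\operatorname{sgn}x}{\sqrt{R(x)}_+\,(x-z)}\,dx .$$
Here $\zeta_0=0$, and $\zeta_1,\dots,\zeta_n\in i\mathbb R$ are the constants that make $S$ bounded at infinity. Write $S=S_\infty+\mathcal D_{\infty,1}/z+O(z^{-2})$. Since $S$ is imaginary on $E$, both coefficients are imaginary.

Finally, put $h(z)=\prod_j(z-a_j)+\prod_j(z-b_j)$ and
$$V_j(s)=\frac{s\Omega_j+\operatorname{Im}\zeta_j}{2\pi},\qquad V=(V_1,\dots,V_n),\qquad \Omega=(\Omega_1,\dots,\Omega_n),$$
$$\eta(z,\mu)=\frac{\theta(0)^2\,\theta(v+\mu)\,\theta(v-\mu)}{\theta(\mu)^2\,\theta(v)^2}\bigg|_{v=\mathcal A(z)-\mathcal A(\infty)},\qquad \mathcal L(p,\mu)=\frac{h(p)}{P(p)}\,\eta(p,\mu).$$

These are the quantities of [XZZ]. The function $\mathcal D$ there is $e^{S-i\pi\beta/2}$. The vector $\vec d$ there is $-\mathcal A(\infty)$ modulo periods (see Section 3), and periods do not affect $\eta$.

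**Theorem.** Fix $\hat s>0$.

**(a)** The numbers $\mathcal L(p,V(t))$ are real. As $s\to\infty$,
$$\begin{aligned}\log F(s)={}&-\gamma_0s^2-2i\mathcal D_{\infty,1}s+\log\theta(V(s))+(\beta^2-\alpha^2)\log s\\&-\frac1{16}\sum_p\int_{\hat s}^s\mathcal L(p,V(t))\frac{dt}t+C_1+O(s^{-1}).\end{aligned}$$

**(b)** For each $p$,
$$\lim_{s\to\infty}\frac1s\int_0^s\mathcal L(p,V(t))\,dt=2,\qquad \int_{\hat s}^s\mathcal L(p,V(t))\frac{dt}t=2\log s+C_p+O(s^{-1}).$$
Consequently,
$$\log F(s)=-\gamma_0s^2-2i\mathcal D_{\infty,1}s+\log\theta(V(s))+\Big(\beta^2-\alpha^2-\frac{n+1}4\Big)\log s+C+O(s^{-1}).$$

As in [XZZ], the constants of integration are not evaluated.

### 1.2 Previous work and what is new

For the sine kernel ($\alpha=\beta=0$), Widom [W] found $(\log F)'$ up to $o(1)$. Deift, Its and Zhou [DIZ] obtained the theta-function asymptotics by Riemann–Hilbert steepest descent. Fahs and Krasovsky [FK] showed that for two intervals the coefficient of $\log s$ is $-1/2$. They also found the constant in that case, and suggested the coefficient $-(n+1)/4$ in general.

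For general $\alpha,\beta$, Deift, Krasovsky and Vasilevska [DKV] treated $\Sigma=(-1,1)$. Part (a) is the main theorem of Xu, Zhang and Zhao [XZZ, Theorem 2.1]. Their theorem also contains a weak form of (b), with an unevaluated average and error $o(\log s)$. Following [DIZ, BCL], they refine this under Diophantine or ergodic hypotheses. They prove that the average is $2$ for $n=1$ and leave the general case open [XZZ, Remark 2.8]. Theirs is the only earlier proof of (a) that I know.

**The first contribution is a simpler proof of (a).** The proof in [XZZ] passes through a chain of matrix Riemann–Hilbert problems. It uses a confluent hypergeometric parametrix, lenses, a global parametrix, Bessel parametrices matched at all endpoints, and small-norm theory for singular integral operators.

Here there is one scalar integral equation, exact for every $s$. The endpoint contribution to its operator is not small, which is why steepest descent needs local parametrices. But that contribution is nonnegative, so it can simply be inverted. The only large-$s$ analysis is the Laplace estimate in Section 5.

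**The second contribution is (b)** for all $n$, with no arithmetic hypothesis. To my knowledge it is new for $n\ge2$. It contains Theorems 2.3, 2.5 and 2.7 of [XZZ].

Several ingredients have known sources.

- Section 2 is a scalar form of the construction of Its, Izergin, Korepin and Slavnov [IIKS]. Identity (1) appears, with other proofs, in [XZZ] and in an integrated form in [G].
- The functions in Section 3 are essentially one row of the global parametrix of [DIZ, XZZ], and go back to [W].
- Comparing with such functions through an integral equation is Nuttall's idea [N].
- Passing to an operator of Hankel type is in the spirit of Dyson [D] and Ehrhardt [E].

A different way to avoid local parametrices, based on a priori estimates, is given in [P].

### 1.3 Results used without proof

We use no result of [XZZ] or [DIZ]. We use these standard facts.

1. We have $0\le K_s\le1$ on $L^2(\mathbb R)$. In fact $K_s$ is an orthogonal projection [G, Theorem 1.1].
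2. Plemelj's formula, and the local bounds for Cauchy integrals [M]. Suppose that on each side of $x_0$ the density is an analytic function times $|x-x_0|^a$ with $a>-1$, or times $\log|x-x_0|$. Then the integral is $o(|z-x_0|^{-1})$. It is $O(\log|z-x_0|)$ for $a=0$, and $O(|z-x_0|^{-1/2})$ for $a=-1/2$.
3. Classical special-function formulas [DLMF], and the theorems of Abel and Riemann [FKr]. For (b) only, we use an identity of Fay [F]. These are recalled where needed.

## 2. The exact functions

In Sections 2–4, $s>0$ is fixed. Expansions as $z\to\infty$ are uniform in $\arg z$.

**Lemma 1.** We have $F(s)>0$. There are an entire function $f$ and functions $q^\uparrow,q^\downarrow$, holomorphic off $\overline\Sigma\cup i\mathbb R$, with the following properties.

1. $q^\uparrow-q^\downarrow=wf$.
2. The function $q$, equal to $q^\uparrow$ in $\mathbb C_+$ and to $q^\downarrow$ in $\mathbb C_-$, extends holomorphically to $\mathbb C\setminus E$. It is $O(\log|z-p|)$ at each $p$.
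3. As $z\to\infty$,
$$q^\uparrow=We^{isz}\big(1+c_q/z+O(z^{-2})\big),\qquad q^\downarrow=W^*e^{-isz}\,O(z^{-1}),$$
where $(\log F)'(s)=-2ic_q+(\beta^2-\alpha^2)/s$.

*Proof.* **The derivative.** Kummer's transformation gives
$$f_0=\mathrm{const}\cdot s^{\alpha-\beta}e^{isz}\,{}_1F_1(\alpha-\beta;1+2\alpha;-2isz).$$
The power series shows that $(Z\partial_Z+a)\,{}_1F_1(a;b;Z)=a\,{}_1F_1(a+1;b;Z)$. Hence $\partial_sf_0=izf_0+k_sf_0^*$, with $k_s$ independent of $z$. The terms containing $k_s$ and $\bar k_s$ cancel in $\partial_sK_s$, leaving
$$\partial_sK_s(x,y)=\frac{\sqrt{w(x)w(y)}}{2\pi}\big(f_0(x)f_0^*(y)+f_0^*(x)f_0(y)\big).\tag{1}$$
Integrating from $s=0$ shows that $K_s$ is trace class on $L^2(\Sigma)$ and $C^1$ in trace norm.

Suppose $u\in L^2(\Sigma)$ and $K_su=u$ on $\Sigma$. Since $K_s$ is a contraction on $L^2(\mathbb R)$, the function $K_su$ vanishes on $E$. But $K_su/\sqrt w$ is entire, so $u=0$. Thus $1-K_s$ is positive and invertible on $L^2(\Sigma)$, and $F>0$.

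Define $f$ on $\Sigma$ by $\sqrt wf=(1-K_s)^{-1}(\sqrt wf_0)$. As $K_s$ is real and symmetric, (1) gives
$$(\log F)'=-\operatorname{tr}\big((1-K_s)^{-1}\partial_sK_s\big)=-\frac J\pi,\qquad J=\int_\Sigma f_0^*fw\,dx.\tag{2}$$

**Splitting $f_0$.** Let $U$ be Tricomi's function. The connection formula [DLMF, 13.2.41] says that $wf_0=q_0^\uparrow-q_0^\downarrow$ off $i\mathbb R$, where
$$q_0^\uparrow=(2s)^{\alpha-\beta}(-iz)^{2\alpha}e^{isz}\,U(\alpha-\beta,1+2\alpha,-2isz),$$
$$q_0^\downarrow=(2s)^{\alpha-\beta}\frac{\Gamma(1+\alpha+\beta)}{\Gamma(\alpha-\beta)}(iz)^{2\alpha}e^{-isz}\,U(1+\alpha+\beta,1+2\alpha,2isz).$$
Both functions are $o(1/|z|)$ at $0$, because $2\alpha>-1$ [DLMF, §13.2(iii)]. For $|\arg Z|\le\pi$ we have $U(a,b,Z)=Z^{-a}\big(1-a(a-b+1)/Z+O(Z^{-2})\big)$ [DLMF, 13.7.3]. Therefore
$$q_0^\uparrow=We^{isz}\Big(1+\frac{i(\alpha^2-\beta^2)}{2sz}+O(z^{-2})\Big),\qquad q_0^\downarrow=W^*e^{-isz}O(z^{-1}).\tag{3}$$

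Let $q_0$ equal $q_0^\uparrow$ in $\mathbb C_+$ and $q_0^\downarrow$ in $\mathbb C_-$. It is holomorphic off $\mathbb R$, with jump $wf_0$. Moreover,
$$q_0f_0^*+q_0^*f_0=\frac{q_0^\uparrow q_0^{\uparrow*}-q_0^\downarrow q_0^{\downarrow*}}w=1.\tag{4}$$
The first equality is substitution. The left side is holomorphic off $\mathbb R$, the middle is holomorphic off $i\mathbb R$, and the singularity at $0$ is removable. So the second equality follows from (3) and Liouville's theorem.

**Splitting $f$.** Put
$$m_1(z)=1-\frac1{2\pi i}\int_\Sigma\frac{f_0^*fw}{y-z}\,dy,\qquad m_2(z)=\frac1{2\pi i}\int_\Sigma\frac{f_0fw}{y-z}\,dy .$$
The function $f_0m_1+f_0^*m_2$ is entire, since the singularities at $y=z$ cancel. It equals $f$ on $\Sigma$ by the definition of $f$, and we use it to extend $f$. Set
$$q^\uparrow=q_0^\uparrow m_1-q_0^{\downarrow*}m_2,\qquad q^\downarrow=q_0^\downarrow m_1-q_0^{\uparrow*}m_2 .$$
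Property 1 is immediate. Property 3 follows from (2) and (3), with
$$c_q=\frac J{2\pi i}+\frac{i(\alpha^2-\beta^2)}{2s}.$$

The function $q=q_0m_1-q_0^*m_2$ is holomorphic off $\mathbb R$ and at most logarithmic at each $p$. By (4),
$$f_0q=q_0f-m_2 .$$
The two terms on the right have the same jump on $\Sigma\setminus\{0\}$, and both are $o(1/|z|)$ at $0$. Since $f_0(0)\ne0$, property 2 follows. ∎

On $\Sigma$, Lemma 1 gives $q^\uparrow_+=q^\downarrow_-$ and $q^\uparrow_-=-q^\downarrow_++2q$. If the term $2q$ is dropped, these relations have an explicit solution, which we now write down.

## 3. The model functions

Put
$$\Delta(z)=\prod_{j=0}^n\Big(\frac{z-b_j}{z-a_j}\Big)^{1/4},\qquad G=isg+S,\qquad \lambda=e^{-is\ell-S_\infty},$$
$$\Theta(v)=\frac{\theta(0)\,\theta(v-\mathcal A(\infty)-V)}{\theta(V)\,\theta(v-\mathcal A(\infty))}.$$
Note that $|\lambda|=1$. Define
$$\psi^\uparrow=\lambda We^{G}\,\frac{\Delta+\Delta^{-1}}2\,\Theta(\mathcal A),\qquad \psi^\downarrow=i\lambda W^*e^{-G}\,\frac{\Delta-\Delta^{-1}}2\,\Theta(-\mathcal A),\tag{5}$$
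$$(\psi,\varphi)=\begin{cases}(\psi^\uparrow,\,-\psi^\downarrow/w)&\text{in }\mathbb C_+,\\ (\psi^\downarrow,\ \psi^\uparrow/w)&\text{in }\mathbb C_-.\end{cases}$$

**Lemma 2.**

1. The functions $\psi^\uparrow,\psi^\downarrow$ are holomorphic off $\overline\Sigma\cup i\mathbb R$ and are $O(|z-p|^{-1/4})$ at each $p$.
2. The functions $\psi,\varphi$ extend holomorphically to $\mathbb C\setminus E$.
3. As $z\to\infty$, we have $\psi^\uparrow=We^{isz}(1+c_\psi/z+O(z^{-2}))$ and $\psi^\downarrow=W^*e^{-isz}O(z^{-1})$, where
$$c_\psi=-is\gamma_0+\mathcal D_{\infty,1}+\frac i2\frac d{ds}\log\theta(V(s))\in i\mathbb R .$$
4. We have
$$\psi\varphi^*+\psi^*\varphi=\frac{\psi^\uparrow\psi^{\uparrow*}-\psi^\downarrow\psi^{\downarrow*}}w=1.\tag{6}$$
5. At interior points $x$ of $E$,
$$|\psi_+|^2-|\psi_-|^2=w,\qquad \frac{|\psi_+|^2}w=\frac14\Big(2+\frac h{\sqrt R}\Big)\eta(x,V).\tag{7}$$

*Proof.* **1.** Work on the Riemann surface of $\sqrt R$, with points $\infty$ and $\infty'$ at infinity on the first and second sheets. Changing sheets reverses the signs of $\mathcal A$ and of $\Delta^2=\prod(z-b_j)/\sqrt R$. Congruences in this step are modulo $\mathbb Z^n+\tau\mathbb Z^n$.

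Riemann's theorem provides a vector $\mathfrak k$ with the following property. If $\theta(\mathcal A-v)\not\equiv0$, its zero divisor is the unique positive divisor $\mathfrak d$ of degree $n$ with $\mathcal A(\mathfrak d)+\mathfrak k\equiv v$.

For $j\ge1$, the point $\mathcal A_+(a_j)=-\frac12(\mathbf e_j+\dots+\mathbf e_n+\tau_j)$ is an odd half-period, hence a zero of $\theta$. Also $\theta(\mathcal A(a_0))=\theta(0)\ne0$. Taking $v=0$ gives $\mathfrak k\equiv-\sum_j\mathcal A(a_j)$.

The meromorphic function $1+\Delta^2$ has simple poles at $a_0,\dots,a_n$, has no other poles, and vanishes at $\infty'$. Let $\mathfrak d$ be the divisor of its other $n$ zeros. By Abel's theorem, $\mathcal A$ sums to the same value over the zeros and over the poles. Thus $\mathcal A(\mathfrak d)+\mathfrak k\equiv\mathcal A(\infty)$. The function $\theta(\mathcal A-\mathcal A(\infty))$ is nonzero at $\infty$, so its zero divisor is $\mathfrak d$.

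It follows that $(1+\Delta^2)\Theta(\mathcal A)$ vanishes at $\infty'$ and has no singularities except at most simple poles at the $a_j$. Reading this on the two sheets proves statement 1 and the bound on $\psi^\downarrow$ in statement 3.

(The vector $\vec d$ of [XZZ] is, by its definition, $\mathfrak k-\mathcal A(\mathfrak d)$. As $2\mathfrak k\equiv0$, it is congruent to $-\mathcal A(\infty)$.)

**2.** The functions $\psi,\varphi$ are holomorphic in $\mathbb C_\pm$, because only $W^{\pm1}$ occurs in $\mathbb C_+$ and only $(W^*)^{\pm1}$ occurs in $\mathbb C_-$. On $(a_j,b_j)\setminus\{0\}$ we have
$$S_++S_-=\zeta_j+\log W^*-\log W,\qquad \Delta_+=i\Delta_-,\qquad \mathcal A_++\mathcal A_-=-\tau_j \pmod{\mathbb Z^n}.\tag{8}$$
Recall that $\theta(v-\tau_j)=e^{2\pi iv_j-\pi i\tau_{jj}}\theta(v)$. With $\tau_0=0$ and $V_0=0$, we obtain
$$We^{G_\pm}=e^{2\pi iV_j}W^*e^{-G_\mp},\qquad \Theta(\mathcal A_\pm)=e^{-2\pi iV_j}\Theta(-\mathcal A_\mp),$$
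$$(\Delta+\Delta^{-1})_\pm=\pm i(\Delta-\Delta^{-1})_\mp .$$
Multiplying gives $\psi^\uparrow_\pm=\pm\psi^\downarrow_\mp$. So $\psi$ and $\varphi$ have no jump on $\Sigma\setminus\{0\}$.

Let $0\in(a_m,b_m)$. By (8), the functions $S+\log W$ in $\mathbb C_+$ and $\zeta_m-S+\log W^*$ in $\mathbb C_-$ form one holomorphic function in a punctured disc about $0$. It is $o(1/|z|)$, hence bounded. Thus $\psi$ and $\varphi$ are bounded near $0$, and the singularity there is removable.

**3.** Integrate $g\omega$ clockwise over a large circle and collapse the circle onto $\Sigma$. The result is $\int_\Sigma(g_++g_-)\omega_+=\Omega/2$. Hence
$$\omega=\Big(\frac{i\Omega}{4\pi z^2}+O(z^{-3})\Big)dz.\tag{9}$$
Since $\theta$ is even and $V'=\Omega/2\pi$, this gives
$$\Theta(\mathcal A(z))=1+\frac i{2z}\frac d{ds}\log\theta(V)+O(z^{-2}).$$
Now use $\Delta+\Delta^{-1}=2+O(z^{-2})$ and the expansions of $g$ and $S$.

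**4.** The first equality in (6) is substitution. By statements 1 and 2, the common value is holomorphic except at the endpoints, where it is $O(|z-p|^{-1/2})$. It is therefore entire, and it tends to $1$ by statement 3.

**5.** The first identity is (6) on $E$. For the second, note that on $E$ we have $|W|^2=w$, $|e^G|=1$, $\Delta>0$ and $(\Delta+\Delta^{-1})^2=2+h/\sqrt R$. Also $\mathcal A(x)-\mathcal A(\infty)\in i\mathbb R^n+\frac12\mathbb Z^n$ and $\overline{\theta(v)}=\theta(\bar v)$. These give $|\Theta(\mathcal A(x))|^2=\eta(x,V)$. ∎

## 4. An exact formula

Fix $\varepsilon>0$ with $[-\varepsilon,\varepsilon]\subset\Sigma$. Put
$$\sigma(z)=\begin{cases}\operatorname{sgn}\operatorname{Im}z,&|\operatorname{Re}z|>\varepsilon,\\0,&|\operatorname{Re}z|<\varepsilon.\end{cases}$$
The cutoff keeps us away from the discontinuity of $w$ on $i\mathbb R$.

In $\mathbb C\setminus E$, the function $\sigma$ jumps on the contour $\mathcal C$ formed by $\Sigma\setminus[-\varepsilon,\varepsilon]$ and the two lines $\operatorname{Re}z=\pm\varepsilon$. Orient $\mathcal C$ in any way, and put
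$$d\nu(\xi)=(\sigma_{\rm left}-\sigma_{\rm right})\frac{d\xi}{w(\xi)}.$$
On the real part of $\mathcal C$ this is the positive measure $2\,dx/w$. Define
$$T(z,\xi)=\frac{\psi(z)\psi^*(\xi)-\psi^*(z)\psi(\xi)}{2\pi i\,(\xi-z)} .$$

**Proposition 3.** For every $s>0$,
$$q(z)+\int_{\mathcal C}T(z,\xi)\,q(\xi)\,d\nu(\xi)=\psi(z),\qquad z\in\mathbb C\setminus E,\tag{10}$$
and
$$(\log F)'=-2\gamma_0s-2i\mathcal D_{\infty,1}+\frac d{ds}\log\theta(V)+\frac{\beta^2-\alpha^2}s-\frac1\pi\int_{\mathcal C}\psi^*q\,d\nu .\tag{11}$$

*Proof.* The functions
$$\rho_1=(f-\sigma q/w)\,\psi-q\varphi,\qquad \rho_2=(f-\sigma q/w)\,\psi^*+q\varphi^*$$
are holomorphic off $E\cup\mathcal C$. For $|\operatorname{Re}z|>\varepsilon$, substitute $wf=q^\uparrow-q^\downarrow$. In both half-planes this gives
$$\rho_1=\frac{q^\uparrow\psi^\downarrow-q^\downarrow\psi^\uparrow}w,\qquad \rho_2=\frac{q^\uparrow\psi^{\uparrow*}-q^\downarrow\psi^{\downarrow*}}w .\tag{12}$$
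So $\rho_1$ and $\rho_2$ have no jump across $E$. At each $p$ they are $O(|z-p|^{-1/2})$.

In the strip $|\operatorname{Re}z|<\varepsilon$, they differ from the right sides of (12) by $\pm q\psi/w$ and $\pm q\psi^*/w$. These terms decay exponentially as $z\to\infty$. Lemmas 1 and 2 therefore give, in all directions,
$$\rho_1=O(z^{-1}),\qquad \rho_2=1+\frac{c_q-c_\psi}z+O(z^{-2}).$$

The jumps on $\mathcal C$ come only from $\sigma$. Cauchy's formula yields
$$\rho_1(z)=-\frac1{2\pi i}\int_{\mathcal C}\frac{\psi q\,d\nu}{\xi-z},\qquad \rho_2(z)=1-\frac1{2\pi i}\int_{\mathcal C}\frac{\psi^*q\,d\nu}{\xi-z}.$$
By (6), $q=\psi\rho_2-\psi^*\rho_1$. This is (10) off $\mathcal C$, and (10) extends to $\mathcal C$ by continuity.

Letting $z\to+\infty$ in the formula for $\rho_2$ gives $c_q-c_\psi=\frac1{2\pi i}\int_{\mathcal C}\psi^*q\,d\nu$. By the third statements of Lemmas 1 and 2, this is (11). ∎

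## 5. Laplace's method: proof of part (a)

It remains to estimate the last term of (11). Every endpoint will contribute the same operator.

**Lemma 4.** The operator $H_s$ on $L^2(0,\infty)$ with kernel $\dfrac{e^{-s(t+u)}}{\pi(t+u)}$ is bounded and nonnegative, and
$$\big\langle(1+H_s)^{-1}e^{-st},\,e^{-st}\big\rangle=\frac\pi{8s}.$$

*Proof.* Boundedness is Hilbert's inequality. The kernel equals $\frac1\pi\int_s^\infty e^{-rt}e^{-ru}\,dr$, so $H_s\ge0$. By scaling we may take $s=1$.

Let $j(z)=(2z/\pi)^{1/2}e^z\,\mathrm K_0(z)$, where $\mathrm K_0$ is the Macdonald function. For $|\arg z|\le\pi$, the function $j$ is bounded, and $j(z)=1-\frac1{8z}+O(z^{-2})$ at infinity [DLMF, 10.40.2]. Since $\mathrm K_0(te^{\pm\pi i})=\mathrm K_0(t)\mp\pi i\,\mathrm I_0(t)$ [DLMF, §10.34], the jump of $j$ at $-t$ is $2ie^{-2t}j(t)$. Cauchy's formula gives the classical identity
$$j(z)=1-\frac1\pi\int_0^\infty\frac{e^{-2u}j(u)}{z+u}\,du .$$
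This says that $(1+H_1)(e^{-t}j)=e^{-t}$. Comparing coefficients of $1/z$ gives $\int_0^\infty e^{-2u}j(u)\,du=\pi/8$. ∎

**Proposition 5.** The numbers $\mathcal L(p,V(s))$ are nonnegative. As $s\to\infty$,
$$\int_{\mathcal C}\psi^*q\,d\nu=\frac\pi{16s}\sum_p\mathcal L(p,V(s))+O(s^{-2}).$$

*Proof.* Apart from the factors $e^{\pm isg}$, the formulas (5) depend on $s$ only through the unimodular constant $\lambda$ and the point $V$ of the compact torus $\mathbb R^n/\mathbb Z^n$. For this reason all constants below are independent of $s\ge1$.

**Step 1: away from the endpoints.** The polynomial $P$ has a zero in each $(a_j,b_j)$, and these are all its zeros. Hence $P(p)\ne0$, and $g'=P/\sqrt R>0$ in the interior of $E$.

On $(a_j,b_j)$ we have $\sqrt R_+=i(-1)^{n-j}|R|^{1/2}$. So $\operatorname{Im}g_+$ increases from $0$ and then decreases to $0$, and is positive on $\Sigma$. The maximum principle, applied to the bounded harmonic function $\operatorname{Im}(g-z)$, gives $\operatorname{Im}g\ge\operatorname{Im}z$ in $\mathbb C_+$.

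Since $g^*=g$, it follows from (5) that
$$|\psi(z)|+|\psi^*(z)|\le Ce^{-cs(1+|z|)}\tag{13}$$
for some $c>0$, whenever $\operatorname{Re}z$ is bounded and $z$ stays a fixed distance from $E$. By Cauchy's estimates, the derivatives obey a bound of the same form.

**Step 2: near an endpoint.** On $\Sigma$ near $p$, use the variable $t=\operatorname{Im}g_+(x)$. The function $t^2=-(g-g(p))^2$ is holomorphic near $p$, with a simple zero. So $x=X(t)$, where
$$X(t)=p+\kappa t^2+O(t^4),\qquad \kappa\in\mathbb R\setminus\{0\},$$
is even and holomorphic. Put $\epsilon_p=\operatorname{sgn}\kappa$. The map $X$ takes a small half-disc $\operatorname{Re}t>0$ onto a neighbourhood of $p$ slit along $E$. The points $t=i\epsilon_py$ with $y>0$ correspond to the upper side of $E$.

For $t>0$, the density of $\nu$ is $2\epsilon_pX'(t)/w(X(t))$. Define $\chi=\chi_p$ on the half-disc by
$$\psi(X(t))\Big(\frac{2\epsilon_pX'(t)}{w(X(t))}\Big)^{1/2}=e^{-st}\chi(t).\tag{14}$$

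Near $p$ in $\mathbb C_+$ we have $isg=isg(p)-st$. The functions $\Theta(\mathcal A)$ and $t^{1/2}\Delta^{\pm1}$ are holomorphic in $t$ at $0$. So is $S$: by (8), it differs from a holomorphic function of $z$ by a bounded function that changes sign across $\Sigma$. Thus (5) shows that $\chi$ extends holomorphically to a fixed disc about $0$, and is bounded there uniformly in $s$.

The two identities (7) give all we need to know about $\chi$. In the second, let $x\to p$ along $E$, where $|X'|=1/g'=\sqrt R/P$. This gives
$$|\chi(0)|^2=\tfrac12\mathcal L(p,V),\tag{15}$$
so $\mathcal L(p,V)\ge0$. The first identity becomes
$$|\chi(i\epsilon_py)|^2-|\chi(-i\epsilon_py)|^2=2|X'(iy)|.$$
Its terms of first order in $y$ give
$$\operatorname{Im}\big(\chi(0)\overline{\chi'(0)}\big)=\kappa.\tag{16}$$

Under the unitary change of variable used in (14), the kernel $T$ becomes
$$e^{-s(t+u)}\,\frac{\chi(t)\chi^*(u)-\chi^*(t)\chi(u)}{2\pi i\,(X(u)-X(t))}=e^{-s(t+u)}\,\frac{N(t,u)}{t+u}.$$
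The numerator on the left is divisible by $u-t$. The denominator is $u^2-t^2$ times a nonvanishing holomorphic function. So $N$ is holomorphic and uniformly bounded near $(0,0)$, and (16) gives $N(0,0)=2i\kappa/(2\pi i\kappa)=1/\pi$. For $0<t,u<t_0$, with $t_0$ small and fixed, the kernel is therefore
$$\frac{e^{-s(t+u)}}{\pi(t+u)}+O\big(e^{-s(t+u)}\big).\tag{17}$$

**Step 3: the rest of the kernel.** Let $I_p=X((0,t_0))$, with $t_0$ so small that these intervals are disjoint and lie in $\mathcal C$. Put
$$m(z)=|\psi(z)|+|\psi^*(z)|+e^{-cs(1+|z|)},$$
with $c>0$ small. By (13) and (14), $\int_{\mathcal C} m^2\,|d\nu|=O(1/s)$. If $z,\xi\in\mathcal C$ do not lie in the same $I_p$, then
$$|T(z,\xi)|\le C\,m(z)\,m(\xi).\tag{18}$$
This is clear when $|z-\xi|$ exceeds a small fixed number. Otherwise both points are a fixed distance from $E$, and (18) follows from the derivative bound in Step 1.

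**Step 4: inversion.** Use the variable $t$ on each $I_p$, and extend functions and kernels by zero for $t\ge t_0$. This embeds $L^2(\mathcal C,|d\nu|)$ isometrically in
$$\mathcal H=\bigoplus_pL^2(0,\infty)\ \oplus\ L^2\Big(\mathcal C\setminus\bigcup_pI_p,\ |d\nu|\Big).$$
By Lemma 1, $q\in\mathcal H$, and (10) reads $(1+T)q=\psi$. Put
$$T_0=\bigoplus_pH_s\oplus0,\qquad \psi_0=\bigoplus_p\chi_p(0)e^{-st}\oplus0 .$$

The kernel of $H_s$ is $O(e^{-s(t+u)})$ when $\max(t,u)\ge t_0$. With (17) and (18), this shows that $T-T_0$ has Hilbert–Schmidt norm $O(1/s)$. Since $T_0\ge0$, we have $\|(1+T_0)^{-1}\|\le1$. Hence $1+T$ is invertible for large $s$, and
$$\|(1+T)^{-1}-(1+T_0)^{-1}\|=O(s^{-1}).$$

Write $\int_{\mathcal C}\psi^*q\,d\nu=\langle q,\tilde\psi\rangle$, where $\tilde\psi=\psi$ on each $I_p$ and $|\tilde\psi|=|\psi^*|$ elsewhere. By (13) and (14),
$$\|\psi_0\|=O(s^{-1/2}),\qquad \|\psi-\psi_0\|+\|\tilde\psi-\psi_0\|=O(s^{-3/2}).$$
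These bounds and Lemma 4 give
$$\langle q,\tilde\psi\rangle=\langle(1+T_0)^{-1}\psi_0,\psi_0\rangle+O(s^{-2})=\frac\pi{8s}\sum_p|\chi_p(0)|^2+O(s^{-2}).$$
Now apply (15). ∎

Insert Proposition 5 into (11):
$$(\log F)'=-2\gamma_0s-2i\mathcal D_{\infty,1}+\frac d{ds}\log\theta(V(s))+\frac{\beta^2-\alpha^2}s-\frac1{16s}\sum_p\mathcal L(p,V(s))+O(s^{-2}).$$
The integral of the remainder from $\hat s$ to $s$ is a constant plus $O(1/s)$. This proves part (a). ∎

## 6. The logarithmic term: proof of part (b)

We show that $\mathcal L(p,V(t))-2$ is the derivative of a bounded function. For $n=0$ we have $h=2P$ and $\mathcal L=2$, so assume $n\ge1$.

Let $\mathsf E(x,y)$ be the prime form of the surface. It vanishes only on the diagonal, and to first order. Let $B(x,y)$ be the normalized bidifferential. Its only singularity is a double pole on the diagonal with leading coefficient $1$, and its periods around the intervals $(a_j,b_j)$ vanish. Fay's identity [F, Corollary 2.12] states that, for $\theta(\mu)\ne0$,
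$$\frac{\theta(\int_y^x\omega+\mu)\,\theta(\int_y^x\omega-\mu)}{\theta(\mu)^2\,\mathsf E(x,y)^2}=B(x,y)+\sum_{j,k}\partial_j\partial_k\log\theta(\mu)\,\omega_j(x)\,\omega_k(y).\tag{19}$$

Evaluate (19) at $y=\infty$ in the local coordinate $1/z$, and call the resulting differential in $x$ by the name $-\Xi_\mu$. We have $B(\cdot,\infty)=-\frac12(dz+dg)$, since both sides have the same principal part and zero periods around the intervals. With (9), the right side of (19) gives
$$\Xi_\mu=\frac{dz+dg}2+\frac i{4\pi}\sum_{j,k}\Omega_k\,\partial_j\partial_k\log\theta(\mu)\,\omega_j .\tag{20}$$

The left side of (19) shows that $\Xi_\mu=\eta(\cdot,\mu)\,\Xi_0$. It also shows that $\Xi_0$ has divisor $2\mathfrak d-2\infty$, with $\mathfrak d$ as in the proof of Lemma 2. The differential
$$\frac{(1+\Delta^2)^2}{4\Delta^2}\,dz=\frac14\Big(2+\frac h{\sqrt R}\Big)dz$$
has the same divisor. Both are asymptotic to $dz$ at $\infty$, so they are equal. Thus
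$$\Xi_\mu=\frac14\Big(2+\frac h{\sqrt R}\Big)\eta(z,\mu)\,dz.\tag{21}$$

Equate (20) and (21), divide by $dg/4=P\,dz/(4\sqrt R)$, and let $z\to p$. We obtain
$$\mathcal L(p,\mu)=2+\frac i{\pi P(p)}\sum_{j,k}r_j(p)\,\Omega_k\,\partial_j\partial_k\log\theta(\mu).$$
Since $V'=\Omega/2\pi$, this says that
$$\mathcal L(p,V(t))=2+Y_p'(t),\qquad Y_p(t)=\frac{2i}{P(p)}\sum_jr_j(p)\,(\partial_j\log\theta)(V(t)).$$

The function $Y_p$ is bounded, because $\theta$ is positive and periodic on $\mathbb R^n$. So the time average of $\mathcal L(p,V(t))$ is $2$. Integration by parts gives
$$\int_{\hat s}^sY_p'(t)\frac{dt}t=\Big[\frac{Y_p(t)}t\Big]_{\hat s}^s+\int_{\hat s}^s\frac{Y_p(t)}{t^2}\,dt=\mathrm{const}+O(s^{-1}).$$
Summing over the $2n+2$ endpoints in (a) proves part (b). ∎
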